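# Global Kolmogorov tori in the planetary problem, one planet at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pinzari's theorem on quasi-periodic motions with $3n-2$ frequencies in the spatial planetary problem, with widely spaced semi-major axes and eccentricities that need not be small. The planets are inserted one by one, from the outermost inwards, and one single-scale averaging lemma does all the analytic work. The spacing and the density estimate are those of the original theorem. The bound $0.6627\ldots$ on the eccentricities is not needed. In Jacobi elements, neither is the smallness of the masses.

## 1. Background and results

In 1963 Arnold [1] stated that planets of small mass, started near circular and coplanar orbits, move quasi-periodically for a set of initial data of positive measure. He proved this for two planets in the plane. Robutel [16] treated two planets in space. The general case is due to Herman and Féjoz [6] and, by another method, to Chierchia and Pinzari [3].

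These proofs work near an elliptic equilibrium of the secular system, so they need small eccentricities. Arnold removed this restriction for two planets in the plane. For widely spaced orbits, further cases are in [12] and [17]. The spatial problem with any number of planets was settled in Pinzari's memoir [13], whose main theorem we prove again here.

Consider a star of mass $m_0$ and $n\ge2$ planets of masses $\mu m_1,\dots,\mu m_n$. In heliocentric coordinates the Hamiltonian is

$$
\mathcal H=\sum_{i}\Big(\frac{m_0+\mu m_i}{2m_0m_i}|y_i|^2-\frac{m_0m_i}{|x_i|}\Big)+\mu\sum_{i<j}\Big(\frac{y_i\cdot y_j}{m_0}-\frac{m_im_j}{|x_i-x_j|}\Big).
$$

Let $a_i,e_i$ be the osculating semi-major axes and eccentricities, and put

$$\sigma_i=\tfrac13\,(2^{n+1}-2^{n-i+2}+1-i).$$

**Theorem A.** *Fix $m_0,\dots,m_n$, numbers $0<a^-<a^+$ and $0<\underline e_i<\overline e_i<1$, and compact rectangles $\mathcal B_i\subset(a^-,a^+)\times(\underline e_i,\overline e_i)$ with non-empty interior. There are $\iota_0,\alpha_0>0$, and a number $\mathrm p$ depending only on $n$, such that the following holds for $0<\alpha<\alpha_0$ and $0<\mu\le\alpha^{\mathrm N}$, where $\mathrm N=2^n$.*

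*Let $\mathcal D$ be the set of states in which $(\alpha^{\sigma_i}a_i,e_i)\in\mathcal B_i$ for all $i$, and the angular momentum of each planet makes an angle at most $\iota_0$ with the total one. There is a set $\mathcal K\subset\mathcal D$ with*

$$\operatorname{meas}\mathcal K\ \ge\ \big(1-(\log\alpha^{-1})^{\mathrm p}\sqrt\alpha\,\big)\operatorname{meas}\mathcal D$$

*such that every motion starting in $\mathcal K$ is, after reduction of the rotations, quasi-periodic on a real-analytic torus with $3n-2$ Diophantine frequencies. At all times it satisfies*

$$a^-\alpha^{-\sigma_i}<a_i<a^+\alpha^{-\sigma_i},\qquad \underline e_i<e_i<\overline e_i. \tag{$*$}$$

*If the elements are those of the Jacobi vectors, the same holds for every $0<\mu\le1$.*

Three remarks are in order.

First, this contains Theorem A of [13]. As there, the range of inclinations includes zero and is independent of $\alpha$ and $\mu$. If an invariant set is preferred, replace $\mathcal K$ by the union of its orbits, and $\mathcal D$ by a thin neighbourhood of $\mathcal D\cup\mathcal K$. Then $(*)$ holds in the new domain, and the density estimate holds with $\mathrm p+1$.

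Second, the proof in [13] uses the perihelia reduction, a study of Kepler's equation for complex eccentricities, a multi-scale normal form theorem and a multi-scale KAM theorem. We use none of these. We regard planet $i$ as obtained by splitting the central body of the system formed by the planets $i+1,\dots,n$. That system is already in normal form, and the splitting perturbs it by a term of a single size. In particular, the mean anomalies need no separate treatment. Apart from the classical Jacobi and Delaunay coordinates, everything we use is proved below.

Third, with the spacing $(*)$, the outermost perihelion precesses at a rate comparable to the secular frequencies of planet $n-2$. It therefore cannot be averaged as a fast angle when that planet is inserted. Section 5.3 deals with this point.

Several ideas come from earlier work.

- Treating the secular variables from the outside inwards is the strategy of [13]. Inductions on widely spaced planets occur in the non-degeneracy proofs of [6, 3].
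- The reduction in Section 2.2 is a version of Deprit's [5], regularized as in [3]; see also [10, 14]. Jacobi vectors and Deprit's variables are combined in [4] for a hierarchical four-body problem.
- The integrability of the quadrupolar problem goes back to Lidov [9], Kozai [8] and Harrington [7]. Its non-degeneracy was studied by Zhao [17].
- The averaging lemma follows Neishtadt [11] and Pöschel [15]. The final iteration is Arnold's [1]; see also [2].

The memoir [13] also reports related results announced by Féjoz. We have not seen them, and they may overlap with the last sentence of Theorem A.

## 2. Jacobi vectors and the reduction of rotations

### 2.1. Splitting the central body

Let $\xi_0,\dots,\xi_n$ be the positions of the bodies. Let $o_i$ be the barycentre of the bodies $0,\dots,i$, and $M_i=m_0+\mu(m_1+\dots+m_i)$ their mass. From now on $x_i=\xi_i-o_{i-1}$ is the Jacobi vector, $\mu y_i$ is its conjugate momentum, and $\tilde m_i=m_iM_{i-1}/M_i$. The passage from heliocentric to Jacobi variables is linear and canonical, commutes with rotations, and differs from the identity by $O(\mu)$.

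Let $\mathcal H_i$ be the Hamiltonian, divided by $\mu$, of the system in which the bodies $0,\dots,i-1$ are merged at $o_{i-1}$. It is rotation invariant and involves only the planets $i,\dots,n$. Put

$$\mathcal H_i^{\rm Kep}=\frac{|y_i|^2}{2\tilde m_i}-\frac{\tilde m_iM_i}{|x_i|}.$$

Then $\mathcal H_1=\mathcal H$, $\mathcal H_n=\mathcal H_n^{\rm Kep}$ and

$$\mathcal H_i=\mathcal H_{i+1}+\mathcal H_i^{\rm Kep}+\mu f_i, \tag{2.1}$$

where

$$\mu f_i=-\sum_{j>i}m_j\bigg(\frac{M_{i-1}}{|X_{ij}+\frac{\mu m_i}{M_i}x_i|}+\frac{\mu m_i}{|X_{ij}-\frac{M_{i-1}}{M_i}x_i|}-\frac{M_i}{|X_{ij}|}\bigg),\qquad X_{ij}=x_j+\sum_{i<l<j}\frac{\mu m_l}{M_l}x_l .$$

Expand in powers of $x_i$. The terms of degrees $0$ and $1$ cancel. If $\mathsf P_l(x,X)$ is the term of degree $l$ in $x$ of $1/|X-x|$, we obtain

$$f_i=-\tilde m_i\sum_{j>i}m_j\sum_{l\ge2}c_{il}\,\mathsf P_l(x_i,X_{ij}),\qquad c_{il}=\Big(\frac{M_{i-1}}{M_i}\Big)^{l-1}-\Big(\frac{-\mu m_i}{M_i}\Big)^{l-1}. \tag{2.2}$$

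Note that $c_{i2}=1$ and $|c_{il}|\le1$.

### 2.2. Virtual planets

Fix a vertical unit vector $\mathbf v$. For one Keplerian ellipse with $0<e<1$, let $(\Lambda,G,H)$ be the Delaunay actions. Their conjugate angles are the mean anomaly $\ell$, the argument of perihelion $g$ and the longitude of the node $\zeta$. Put

$$\varpi=g+\zeta,\qquad (p,q)=\sqrt{2(G-H)}\,(\cos g,\sin g).$$

The pairs $(\Lambda,\ell)$, $(H,\varpi)$, $(p,q)$ are canonical coordinates, real-analytic also at zero inclination. A rotation about $\mathbf v$ translates $\varpi$ and fixes the other coordinates.

Let $\mathcal M_i$ be the manifold of states of the planets $i,\dots,n$ whose total angular momentum is a positive multiple of $\mathbf v$. Thus $\mathcal M_n$ is a planar Kepler problem, with coordinates $(\Lambda_n,\ell_n)$, $(G_n,\varpi_n)$.

Take $z'\in\mathcal M_{i+1}$ with angular momentum $S\mathbf v$. Take also a Keplerian state $z$ with angular momentum $\mathbf C$ and inclination $\iota<\pi/2$, and assume $G=|\mathbf C|<S$. Rotate $z$ about the line $\mathbf v\times\mathbf C$ until its inclination is $\iota'$. Tilt $z'$ about the same line, to the opposite side, by $\iota''$. Here

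$$\sin^2\frac{\iota'}2=\Big(1-\frac{G+H}{2(S+H)}\Big)\sin^2\frac\iota2,\qquad S\sin\iota''=G\sin\iota'. \tag{2.3}$$

These are the laws of cosines and sines for the triangle with sides $S$, $G$, $S+H$. Hence the new total angular momentum is $(S+H)\mathbf v$, and we obtain a point of $\mathcal M_i$. The construction is inverted by reading $S$, $G$, $S+H$ and the node line from that point.

**Lemma 2.1.** *This map is symplectic and real-analytic, also at $\iota=0$. Both rotations differ from the identity by $O(G/S)$.*

*Proof.* By (2.3), $(\iota'-\iota)/\sin\iota$ and $\iota''/\sin\iota$ are analytic, even in $\iota$, and $O(G/S)$. The rotation vectors are, up to sign, these functions times $\mathbf v\times\mathbf C/G$. This proves analyticity and the estimate.

Let $\mathcal R$ be the rotation by $\psi$ about a horizontal unit vector $\mathbf n$ of longitude $\zeta$. Then $d\mathcal R\,\mathcal R^{-1}$ is the infinitesimal rotation $\mathbf n\,d\psi+(\mathbf v-\mathcal R\mathbf v)\,d\zeta$. So applying $\mathcal R$ to a state with angular momentum $\mathbf S\perp\mathbf n$ changes the Liouville form $\sum y\cdot dx$ by

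$$(\mathcal R\mathbf S-\mathbf S)\cdot\mathbf v\;d\zeta. \tag{2.4}$$

The total vertical angular momentum is $S+H$ before and after our two rotations. Their contributions therefore cancel. ∎

By iteration, $\mathcal M_1$ is described by $n$ independent Keplerian states, the last of them planar. We call them the *virtual planets*. The construction has three immediate consequences.

- $\mathcal H_i$ and $f_i$ depend only on the virtual planets $i,\dots,n$, because later insertions rotate these planets rigidly.
- The rotations taking the virtual planets to the true ones depend on planet $n$ only through $G_n$.
- A rotation about $\mathbf v$ translates all the $\varpi_l$ by the same amount. We call this *the vertical rotation*.

Formula (2.4) also shows that the Liouville measure of a rotation invariant set is the integral of $4\pi|\mathbf S|$ over its trace on $\mathcal M_1$, where $\mathbf S$ is the total angular momentum. In our domain $|\mathbf S|$ varies by a bounded factor. It is therefore enough to estimate densities in $\mathcal M_1$.

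## 3. The virtual planets and the planetary problem

### 3.1. The scales

The symbols $O$, $o$, $\asymp$ refer to $\alpha\to0$ and are uniform in $\mu\in(0,1]$. The letters $c,C$ denote positive constants independent of $\alpha$ and $\mu$. Put

$$R_i=\alpha^{-\sigma_i},\qquad L_i=\tilde m_i\sqrt{M_iR_i},\qquad \epsilon_i=\frac{\tilde m_im_{i+1}R_i^2}{2R_{i+1}^3},\qquad \nu_i=\frac{\epsilon_i}{L_i},\qquad r_i=\alpha^{2(n-i)/3}.$$

The first four are the scales of the orbit, the actions, the perturbation and, up to a factor $\mu$, the secular frequencies of planet $i$. The last will be a width of analyticity. We have

$$\frac{R_i}{R_{i+1}}=\alpha^{(2^{n-i+1}-1)/3}\le\alpha,\qquad \frac{\epsilon_i}{\epsilon_{i+1}}\asymp\alpha^{(2^{n-i}+1)/3}.$$

Comparing exponents gives

$$\nu_i\asymp\sqrt\alpha\,\nu_{i+1},\qquad \epsilon_i=O(\alpha^{1/3}r_{i+1}^2\,\epsilon_{i+1})\qquad(i\le n-2), \tag{3.1}$$

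$$L_i=O(\sqrt\alpha\;r_{i+1}L_{i+1})\qquad(i\le n-1), \tag{3.2}$$

$$\nu_{n-1}\asymp\alpha^{3/2}R_n^{-3/2},\qquad \epsilon_{n-1}/L_n\asymp\sqrt\alpha\,\nu_{n-1}. \tag{3.3}$$

From now on we divide the actions of planet $i$ by $L_i$, and $(p_i,q_i)$ by $\sqrt{L_i}$, without changing their names. The symplectic form of planet $i$ then carries the weight $L_i$, and

$$\mathcal H_i^{\rm Kep}=-\frac{\tilde m_iM_i}{2R_i\Lambda_i^2}.$$

The mean motion of planet $i$ is $\asymp R_i^{-3/2}$. Its virtual position is $R_i\hat x_i$, where $\hat x_i$ is a fixed analytic function of the scaled coordinates.

### 3.2. The quadrupolar term

Let $Q(x)=(|x|^2\,\mathrm{Id}-3xx^{T})/|x|^5$.

**Lemma 3.1.** *Fix a compact set of scaled coordinates with $0<e_l<1$ and small inclinations. On a fixed complex neighbourhood of it:*

(i) $f_i=\epsilon_i\big(\hat x_i\cdot Q(\hat x_{i+1})\hat x_i+O(\sqrt\alpha)\big)$;

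(ii) *$f_{n-2}/\epsilon_{n-2}$ and the $\ell_n$-average of $f_{n-1}/\epsilon_{n-1}$ are within $O(\alpha)$ of functions independent of $\varpi_n$.*

*Proof.* In (2.2), the term with $j=i+1$, $l=2$ is $\frac12\tilde m_im_{i+1}\,x_i\cdot Q(x_{i+1})x_i$. The remaining terms add up to $O(\alpha\epsilon_i)$. By Lemma 2.1, true and virtual positions differ by rotations $\mathrm{Id}+O(\sqrt\alpha)$. This gives (i).

These rotations are independent of $\ell_n$ and $\varpi_n$, which gives (ii) for $f_{n-2}$. For $f_{n-1}$, let $v$ be the true anomaly of planet $n$. Then $|\hat x_n|^{-3}d\ell_n$ is proportional to $(1+e_n\cos v)\,dv$, while $|\hat x_n|^3Q(\hat x_n)$ contains only the harmonics $0,\pm2$ of $v+\varpi_n$. So the $\ell_n$-average of $Q(\hat x_n)$ is independent of $\varpi_n$. ∎

The same computation shows that the average of $|\hat x_n|^{-3}$ is $(\Lambda_nG_n)^{-3}$.

The next lemma concerns one planet and involves neither $\alpha$ nor $\mu$. It is proved in Appendix A. The subscript $3$ denotes the vertical component.

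**Lemma 3.2.** *Let $P\subset\{0<H<\Lambda\}$ be compact. Near $P\times\mathbb T^2\times\{p=q=0\}$ there is a real-analytic symplectic change of coordinates after which*

$$\tfrac23\big\langle 3\hat x_3^2-|\hat x|^2\big\rangle_\ell=F(\Lambda,H,J),\qquad J=\tfrac12(p^2+q^2).$$

*It preserves $\Lambda$, $H$ and the set $p=q=0$, and it commutes with the translations of $\ell$ and $\varpi$. At $J=0$, and for every value of an auxiliary variable $G_n>0$, none of*

$$F,\qquad \partial_JF,\qquad \det\partial^2_{(H,J)}F,\qquad \det\partial^2_{(H,J,G_n)}\big(G_n^{-3}F\big)$$

*vanishes.*

We use these coordinates for the virtual planets $1,\dots,n-1$, and we write $\varphi$ for the polar angle of $(p,q)$.

## 4. Global Kolmogorov tori

### 4.1. A domain of holomorphy

Choose a compact set $P_i$ of values $(\Lambda,H)$ such that $(\Lambda^2,\sqrt{1-H^2/\Lambda^2})$ fills a rectangle slightly larger than $\mathcal B_i$. For $i=n$, read $G_n$ for $H$. Put

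$$Z_i=P_i\times\mathbb T^2\times\{p^2+q^2\le\rho^2\}\quad(i<n),\qquad Z_n=P_n\times\mathbb T^2.$$

Let $U_i$ be a complex neighbourhood of $Z_i$ of fixed width. We take $\rho<1$ and this width so small that:

- Lemmas 3.1 and 3.2 hold there, with the four quantities of Lemma 3.2 bounded away from zero;
- real points of $U_i$ have inclination less than $\pi/6$;
- at real points, $(a_i/R_i,e_i)$ stays in a compact subset of $(a^-,a^+)\times(\underline e_i,\overline e_i)$.

Finally, choose $\iota_0$ so that an ellipse with $(a_i/R_i,e_i)$ close to $\mathcal B_i$ and inclination at most $2\iota_0$ belongs to $Z_i$.

### 4.2. A normal form

Set

$$K=\lceil(\log\alpha^{-1})^2\rceil,\qquad b=24n+3,\qquad B=2b+11,\qquad \gamma=K^B\sqrt\alpha .$$

Then $2^{-K}$ is smaller than any power of $\alpha$. Write $I_l=(\Lambda_l,H_l,J_l)$ for $l<n$, and $I_n=(\Lambda_n,G_n)$. We denote by $A_r$ the complex $r$-neighbourhood of a set $A$, and by $\mathbb T_s$ the complex $s$-neighbourhood of a torus of the appropriate dimension. For integer vectors, $|k|=\sum|k_j|$.

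**Definition 4.1.** A *chart of rank $i$* consists of a Borel set $A$ of real actions $(I_i,\dots,I_n)$, within $o(1)$ of the actions of $Z_i\times\dots\times Z_n$, and a real-analytic symplectic map

$$\Phi:A_{cr_i}\times\mathbb T_c\to U_i\times\dots\times U_n .$$

The map is injective on real points, commutes with the vertical rotation, and satisfies

$$\mathcal H_i\circ\Phi=h+O(\mu2^{-K}),\qquad h=\sum_{l=i}^n\mathcal H_l^{\rm Kep}+\mu\sum_{l=i}^{n-1}\epsilon_l\,h_l(I_l,\dots,I_n).$$

We require the following on $A_{cr_i}$.

**(a)** Let $\nabla_l$ stand for the derivatives $\partial_{I_l}$ and $r_{l+1}\partial_{I_j}$, $j>l$. Then

$$h_l=\kappa_l(I_{l+1},\dots,I_n)\,F(I_l)+o(1),$$

and the same holds for the $\nabla_l$-derivatives of orders one and two. Here $|\kappa_l|\asymp1$, these derivatives of $\kappa_l$ are bounded, and $\kappa_{n-1}=\frac34(\Lambda_nG_n)^{-3}$.

**(b)** If $i<n$, the frequency vector $\omega=(L_l^{-1}\partial_{I_l}h)_{l\ge i}$ satisfies

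$$|k\cdot\omega|\ge\mu\gamma\nu_i\qquad\text{for }0<|k|\le K^4,$$

except when $i=n-1$ and $k$ involves only $\varpi_n$.

**Proposition 4.2.** *There are at most $K$ charts of rank $1$ whose real images $\Phi(A\times\mathbb T)$ cover $Z_1\times\dots\times Z_n$, up to a set of Lebesgue measure $O(K^{25}\gamma)$.*

The proof occupies Sections 5.1–5.3.

### 4.3. A KAM theorem and the proof of Theorem A

The following statement is proved in Section 5.4. Its symplectic form is the standard one, and its smallness condition does not involve $\mu$.

**Theorem 4.3.** *Given $d$ and $s>0$, there is $\beta_0>0$ such that the following holds for $0<\beta<\beta_0$ and $0<\mu\le1$. Let $A\subset\mathbb R^d$ be a Borel subset of the ball of radius $1/\beta$ about the origin. Write $I=(\Lambda,I')$, and let*

$$h_0(\Lambda)+\mu h_*(I)+\mu f(I,\theta)$$

*be real-analytic on $A_\beta\times\mathbb T^d_s$. Put $\Omega=\big(\partial_\Lambda(h_0+\mu h_*),\,\partial_{I'}h_*\big)$, and assume that on this domain*

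$$\|D\Omega\|\le1/\beta,\qquad\|(D\Omega)^{-1}\|\le1/\beta,\qquad|f|\le\beta^{64(d+4)}.$$

*Then every point of $A\times\mathbb T^d$, outside a set of measure at most $\beta$, lies on a real-analytic invariant torus in $A_\beta\times\mathbb T^d$ carrying a linear flow with $d$ Diophantine frequencies. The embedding of the torus commutes with every translation of the angles that leaves $f$ invariant.*

*Proof of Theorem A.* Take a chart of rank $1$. Put $h_0=\sum\mathcal H^{\rm Kep}_l$ and $h_*=\sum\epsilon_lh_l$, and form $\Omega$ in the scaled actions.

Give $\Lambda_l$ the weight $1/R_l$, give $H_l$ and $J_l$ the weight $\epsilon_l$, and give $G_n$ the weight $\epsilon_{n-1}$. Divide each entry of $D\Omega$ by the square roots of the weights of its row and column. We claim that the resulting matrix is block diagonal up to $o(1)$, and that the blocks and their inverses are bounded.

The Keplerian terms give diagonal entries $\asymp1$ in the variables $\Lambda$. By (a) and Lemma 3.2, $\epsilon_lh_l$ gives a bounded block with bounded inverse in the variables $(H_l,J_l)$, or in $(H_{n-1},J_{n-1},G_n)$ if $l=n-1$. Every other entry coming from $\epsilon_lh_l$ carries at least one of the factors

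$$\sqrt{\epsilon_lR_l}=O(\alpha^{3/2}),\qquad \sqrt{\epsilon_{n-1}R_n}=O(\alpha),\qquad r_{l+1}^{-1}\sqrt{\epsilon_l/\epsilon_{l+1}}=O(\alpha^{1/6}).$$

These account respectively for $\Lambda_l$, for $\Lambda_n$ when $l=n-1$, and for the actions of the outer planets when $l\le n-2$. The last estimate is (3.1). This proves the claim.

Hence $D\Omega$ and its inverse are bounded by a power of $1/\alpha$, also in the unscaled actions. Theorem 4.3 applies with $d=3n-1$ and $\beta=\alpha^C$, since $2^{-K}$ is smaller than any power of $\alpha$. Together with Proposition 4.2, it shows that all of $Z_1\times\dots\times Z_n$, except a set of measure $O(K^{B+25}\sqrt\alpha)$, lies on invariant tori contained in $U_1\times\dots\times U_n$.

The vertical rotation acts on each torus as a translation. The quotient is a torus with $3n-2$ Diophantine frequencies.

True and virtual planets have the same $a_i,e_i$, and their inclinations differ by $o(1)$. If $\mu\le\alpha^{\mathrm N}$, heliocentric and Jacobi variables differ by a relative error $O(\mu\sqrt{R_n/R_1})=o(1)$, because $\sigma_n\le\mathrm N$. This is the only use of the smallness of $\mu$.

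With either choice of elements, $\mathcal D\cap\mathcal M_1$ is thus contained in $Z_1\times\dots\times Z_n$ and contains a fixed open set of scaled coordinates. Moreover, $(*)$ holds on the tori. Rotating the tori and using the end of Section 2.2, we obtain the theorem with $\mathrm p=2B+51$. ∎

## 5. Proofs

### 5.1. Two tools

Consider $d$ conjugate pairs of coordinates, each carrying a positive weight in the symplectic form. A pair is either an action and an angle, or a rectangular pair $(p,q)$ with action $(p^2+q^2)/2$. Let a torus act by translating some angles and rotating some rectangular pairs. Write $[f]_k$ for the Fourier components of $f$ under this action.

Assign a width to each coordinate, and denote these widths collectively by $w$. A rectangular pair has one common width, measured in the Hermitian norm. Let $\Delta$ be the minimum, over the pairs, of the weight times the two widths.

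Let $X$ be a set invariant under complex conjugation, real translations of the angles and real rotations of the rectangular pairs. Write $X(\varrho)$ for its complex neighbourhood with widths $\varrho w$.

**Lemma 5.1 (averaging).** *Let $b\ge8d+3$, and let $K$ be an integer larger than a constant depending on $d$. Assume that the widths of the angles are at least $1/K$, and that on $X(3)$ each $|(p,q)|$ is at most $K$ times its width. Let $h,f$ be real-analytic on $X(3)$, where $h$ depends only on the actions generating the torus and has frequency vector $\omega$. Suppose that $|f|\le E$, that $[f]_k=0$ outside a subgroup $\mathcal Z$, and that*

$$|k\cdot\omega|\ge\mathfrak a\quad\text{for }k\in\mathcal Z,\ 0<|k|\le K^4,\qquad\qquad \eta:=\frac{K^bE}{\mathfrak a\Delta}\le1.$$

*Then there is an injective real-analytic symplectic map $\Phi:X(2)\to X(3)$ such that*

$$(h+f)\circ\Phi=h+\bar f+f^*,\qquad|\bar f-[f]_0|\le(\eta+2^{-K})E,\qquad|f^*|\le2^{-K}E,$$

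*where $\bar f$ is invariant under the torus. The map moves each coordinate by at most $\eta w$, and its image contains $X$. Every translation of the angles that preserves $f$ also preserves $\bar f$ and $f^*$, and commutes with $\Phi$.*

**Lemma 5.2 (resonant zones).** *Let $r\le1\le M$, and let $A\subset\mathbb R^d$ be a Borel subset of a ball of radius $M$. Let $\psi$ be real-analytic on $A_r$, with $|\nabla\psi|\le M$ on $A_r$ and $|\nabla\psi|\ge1/M$ on $A$. Then*

$$\operatorname{meas}\{I\in A:|\psi(I)|\le t\}\le C_d\,M^{d+3}\,t/r.$$

Both lemmas are proved in Appendix B.

### 5.2. Inserting a planet

Fix $i\le n-1$ and a chart $(A,\Phi)$ of rank $i+1$, with integrable part $h$. We call the planets $i+1,\dots,n$ *outer*. Extend $\Phi$ by the identity to planet $i$. By (2.1), the Hamiltonian becomes

$$h+\mathcal H_i^{\rm Kep}+\mu f_i\circ\Phi+O(\mu2^{-K}).$$

Take the real base set $X=A\times\mathbb T\times Z_i$. Use widths $\asymp r_{i+1}$ in the outer actions, and $\asymp1$ in all other coordinates. By (3.2), $\Delta\asymp L_i$.

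We shall apply Lemma 5.1 three times, always with $\eta=o(1)$. After each application we replace $X$ by its real $\eta w$-neighbourhood and divide the widths by a constant. The image of the new base set then contains the old one, so no point is lost, and there is room for Cauchy estimates. Remainders already present are carried along by composition. All maps commute with the vertical rotation.

Put $\delta=\alpha$ if $i\ne n-2$. If $i=n-2$, let $\delta\in[\alpha,1]$ be a number such that $f_i\circ\Phi$ is within $O(\delta\epsilon_i)$ of a function independent of $\varpi_n$. It will be specified in Section 5.3.

Call an integer vector $k$ *slow* if it involves only $\varpi_i$, $\varphi_i$ and, when $i\ge n-2$, $\varpi_n$. Let $\omega^0$ be the frequency vector of $h+\mathcal H_i^{\rm Kep}$. Then

$$|k\cdot\omega^0|\ge cK^B\mu\nu_i\qquad\text{if $k$ is not slow and }|k|\le K^4. \tag{5.1}$$

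Indeed, suppose that $k$ involves $\ell_i$, or that $i=n-1$. The mean motions are separated by factors at least $c\alpha^{-3/2}$, and all other contributions to the frequencies are $O(\nu_{n-1})$. By (3.3), the largest mean motion occurring in $k\cdot\omega^0$ dominates, so $|k\cdot\omega^0|\ge c\alpha^{-3/2}\nu_i$. In the remaining cases, (b) and (3.1) give the bound $\mu\gamma\nu_{i+1}\asymp K^B\mu\nu_i$.

**Step 1: averaging over the faster angles.** Apply Lemma 5.1 with integrable part $h+\mathcal H_i^{\rm Kep}$ and $E=C\mu\epsilon_i$, as follows.

- If $i\le n-3$, the perturbation is $\mu f_i\circ\Phi$. The torus consists of $\ell_i$ and all outer angles.
- If $i=n-2$, the torus is the same. The perturbation is the $\varpi_n$-average of $\mu f_i\circ\Phi$, and $\mathcal Z=\{k_{\varpi_n}=0\}$. The rest of $\mu f_i\circ\Phi$ joins the remainder.
- If $i=n-1$, the perturbation is $\mu f_i$, and the torus consists of $\ell_{n-1},\ell_n$. Here $\eta=O(K^b\alpha^{3/2})=O(\alpha)$. By Lemma 3.1(ii), $\bar f$ is within $O(\alpha\mu\epsilon_i)$ of its $\varpi_n$-average. We keep that average, and the rest joins the remainder.

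No non-zero slow $k$ occurs, so (5.1) gives $\eta=O(K^{b-B})$ in all cases. The Hamiltonian is now

$$h+\mathcal H_i^{\rm Kep}+\mu\epsilon_i\big(V+O(\delta)\big).$$

The function $V$ is independent of $\ell_i$ and of the outer angles. Since it is invariant under the vertical rotation, *it is also independent of $\varpi_i$*.

Up to $O(K^{b-B})$, $V$ is the average of $f_i\circ\Phi/\epsilon_i$ over $\ell_i$ and the outer angles. The average $\bar Q$ of $Q(\hat x_{i+1}\circ\Phi)$ is symmetric and traceless, and it commutes with rotations about $\mathbf v$. Hence $\bar Q=\bar Q_{33}\operatorname{diag}(-\frac12,-\frac12,1)$. Lemmas 3.1(i) and 3.2 give

$$V=\kappa_iF(I_i)+O(K^{b-B}),\qquad \kappa_i=\tfrac34\bar Q_{33}.$$

At real points the inclination is less than $\pi/6$, so $Q_{33}(\hat x_{i+1})\ge\frac14|\hat x_{i+1}|^{-3}$. Thus $\kappa_i\ge c$ there, and $|\kappa_i|\asymp1$ on the complex domain once the widths are reduced by a constant. For $i=n-1$ we get $\kappa_i=\frac34(\Lambda_nG_n)^{-3}$.

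**Step 2: averaging over $\varphi_i$.** Add $\mu\epsilon_i\kappa_iF$ to the integrable part, and apply Lemma 5.1 to the perturbation $\mu\epsilon_i(V-\kappa_iF)$. The torus consists of all the angles and the rotation of $(p_i,q_i)$. The subgroup $\mathcal Z$ consists of the modes of this rotation alone.

Since $\partial_JF\ne0$, we may take $\mathfrak a\asymp\mu\nu_i$. Then $\eta=O(K^{2b-B})$, and we obtain

$$h+\mathcal H_i^{\rm Kep}+\mu\epsilon_i\big(h_i'(I_i,\dots,I_n)+O(\delta)\big),\qquad h_i'=\kappa_iF+o(1). \tag{5.2}$$

Here $h'_i$ is holomorphic in $J_i$ also at $J_i=0$, because it is holomorphic and rotation invariant in $(p_i,q_i)$. Cauchy estimates give (a) for $h_i'$. The transformation of this step commutes with the translations of all the angles.

**Step 3: removing the slow resonances.** Let $\omega'$ be the frequency vector of the integrable part of (5.2). For $0<|k|\le K^4$, put $\psi_k=k\cdot\omega'/(\mu\nu_i)$. By (a) and (3.2), $\omega'-\omega^0=O(\mu\nu_i)$. There are three kinds of $k$.

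1. *$k$ is not slow.* Then $|\psi_k|\ge cK^B-CK^4\ge1$, by (5.1).

2. *$k$ is slow and involves only $\varpi_n$.* If $i=n-1$, nothing is needed. If $i=n-2$, then $|\psi_k|\asymp|k|$. Indeed, $h_{n-1}$ contributes $\mu\epsilon_{n-1}L_n^{-1}\partial_{G_n}h_{n-1}$ to the frequency of $\varpi_n$. This has modulus $\asymp\mu\nu_{n-2}$, by (3.1), (3.3), (a) and $F\neq0$. The contribution of $h_i'$ is $O(\sqrt\alpha\,\mu\nu_i)$, by (3.2).

3. *$k$ is slow and $k'=(k_{\varpi_i},k_{\varphi_i})\ne0$.* The same estimates give $\psi_k=O(K^4)$ and
$$\partial_{(H_i,J_i)}\psi_k=\big(\partial^2_{(H_i,J_i)}h_i'\big)k'+O(K^4\sqrt\alpha).$$
By Lemma 3.2, this gradient has modulus $\asymp|k'|$.

At real points with $J_i\ge0$, define the distance to resonance

$$D(I)=\min\{J_i,\ |\psi_k(I)|:\ k\text{ of the third kind}\}.$$

There are $O(K^{12})$ such $k$. Apply Lemma 5.2 to $\psi_k/|k'|$, in the two variables $(H_i,J_i)$. For fixed values of the other actions, we get

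$$\operatorname{area}\{(H_i,J_i):D\le t\}\le CK^{12}\,t\qquad(t>0). \tag{5.3}$$

Now choose a *threshold* $t$ with

$$4\gamma\le t\le1,\qquad t^2\ge K^B\delta, \tag{5.4}$$

and a Borel set $\Sigma$ of base actions on which $D\ge t$. Restrict the base set to $\Sigma$, and multiply all action widths by $t/K^5$. On the new domain, $\psi_k$ varies by $o(t)$ for $k$ of the third kind, so $|\psi_k|\ge t/2$. Since $J_i\ge t$ on $\Sigma$, we can use $(J_i,\varphi_i)$ as coordinates, with width $\asymp t/K^5$ in $J_i$ and a small constant width in $\varphi_i$.

Apply Lemma 5.1 to the remainder in (5.2), with the torus of all the angles. By invariance under the vertical rotation, we may take $\mathcal Z=\{\sum_lk_{\varpi_l}=0\}$. This excludes the second kind. We have

$$E=C\mu\epsilon_i\delta,\qquad\mathfrak a=\tfrac12\mu\nu_it,\qquad\Delta\asymp L_it/K^5,\qquad\eta=O(K^{b+5}\delta/t^2)=o(1). \tag{5.5}$$

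The new remainder is $O(\mu2^{-K})$, and $h_i'$ is replaced by $h_i=h_i'+O(\delta)$.

By Cauchy estimates, the first and second $\nabla_i$-derivatives of $h_i-h_i'$ are $O(K^5\delta/t)$ and $O(K^{10}\delta/t^2)$. By (5.4), condition (a) persists and each $\psi_k$ changes by $o(t)$. Since $t/4\ge\gamma$, condition (b) holds. Finally, reduce all action widths to $cr_i$, which is possible because $r_i\ll r_{i+1}t/K^5$.

We have built a chart of rank $i$. Its real image contains the part of $Z_i\times\Phi(A\times\mathbb T)$ whose actions, in the coordinates of (5.2), belong to $\Sigma$.

### 5.3. Choice of the thresholds and proof of Proposition 4.2

The identity is a chart of rank $n$ covering $Z_n$. We insert the other planets in decreasing order. All maps preserve volume, so it suffices to add up the measures of the discarded actions.

**Planet $n-1$.** Here $\delta=\alpha$. Discard the set $\{D<4\gamma\}$, of measure $O(K^{12}\gamma)$. Split the rest into the shells

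$$\Sigma_t=\{t\le D<2t\},\qquad t=2^j\cdot4\gamma\le1,\quad j=0,1,\dots$$

There are at most $K$ shells. On $\Sigma_t$ use the threshold $t$, which satisfies (5.4). The resulting chart $\Phi_t$ has two further properties.

First, $D\le3t$ at the real points of its domain. By (5.3), these have measure $O(K^{12}t)$.

Second, suppose that a bounded holomorphic function is independent of $\varpi_n$. Then its composition with $\Phi_t$ is within $O(K^B\alpha/t^2)$ of a function independent of $\varpi_n$. To see this, apply Cauchy estimates to the three steps. Step 1 changes the function by $O(\alpha)$. Step 2 and the passage to polar coordinates commute with the translations of $\varpi_n$. Step 3 changes the function by $O(\eta)$, with $\eta$ given by (5.5).

**Planet $n-2$.** By the second property and Lemma 3.1(ii), over the chart $\Phi_t$ we may take $\delta=K^B\alpha/t^2$. The threshold

$$t'=4\gamma/t$$

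satisfies (5.4). Discard the set where the new distance to resonance is less than $t'$. By (5.3), the first property and Fubini's theorem, this set has measure

$$O(K^{12}t')\cdot O(K^{12}t)=O(K^{24}\gamma).$$

Thus a shell close to resonance forces a larger threshold on the next planet, but the shell is thinner in the same proportion.

**The remaining planets.** Here $\delta=\alpha$, and we use the threshold $4\gamma$. Each insertion discards a set of measure $O(K^{12}\gamma)$ from each chart.

There are at most $K$ charts, so the total discarded measure is $O(K^{25}\gamma)$. ∎

### 5.4. Proof of Theorem 4.3

In this section $b=8d+3$. Put

$$\tau_0=\beta^{8(d+4)},\qquad\tau_{m+1}=\tau_m^2,\qquad K_m=\lfloor\tau_m^{-1/(8b)}\rfloor,\qquad s_m=\tfrac s2(1+2^{-m}).$$

For $k=(k_\Lambda,k')\ne0$, let $u_k$ be the unit vector parallel to $(k_\Lambda,\mu k')$. Then

$$|k\cdot\omega|\ge\mu\,|u_k\cdot\Omega|. \tag{5.6}$$

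This inequality makes the iteration uniform in $\mu$.

*The iteration.* Start with $A^0=A$. Suppose that the Hamiltonian has been conjugated to $h_0+\mu h_*^m+\mu f^m$ on $A^m_{\tau_m}\times\mathbb T_{s_m}$. Suppose also that $|f^m|\le\tau_m^8$, and that $D\Omega^m$ and its inverse are bounded by $2/\beta$.

Let $\Sigma^m$ be the subset of $A^m$ on which $|u_k\cdot\Omega^m|>\tau_m^{3/2}$ for all $0<|k|\le K_m^4$. By Lemma 5.2,

$$\operatorname{meas}(A^m\setminus\Sigma^m)\le CK_m^{4d}\beta^{-d-3}\tau_m^{1/2}\le\tau_m^{1/4}.$$

On the complex $3\tau_{m+1}$-neighbourhood of $\Sigma^m$, (5.6) gives

$$|k\cdot\omega^m|\ge\mu\tau_{m+1}\qquad(0<|k|\le K_m^4). \tag{5.7}$$

Apply Lemma 5.1 with $K=K_m$ and $X=\Sigma^m\times\mathbb T_{s_{m+1}}$. Use the widths $\tau_{m+1}$ in the actions and $(s_m-s_{m+1})/3$ in the angles. The factors $\mu$ in $E$ and $\mathfrak a$ cancel, and

$$\eta\le CK_m^b\,2^m\,\tau_m^4\le\tau_m^3.$$

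Call the resulting map $\Phi_m$, and let $A^{m+1}$ be the closed real $\tau_m^5$-neighbourhood of $\Sigma^m$. Then $\Phi_m(A^{m+1}\times\mathbb T^d)$ contains $\Sigma^m\times\mathbb T^d$. On $A^{m+1}_{\tau_{m+1}}\times\mathbb T_{s_{m+1}}$, the lemma and Cauchy estimates give

$$|f^{m+1}|\le2^{-K_m}\le\tau_{m+1}^8,\qquad\|D\Phi_m-\mathrm{Id}\|\le C\tau_m,$$

$$|\omega^{m+1}-\omega^m|\le C\mu\tau_m^6,\qquad\|D\Omega^{m+1}-D\Omega^m\|\le C\tau_m^4.$$

These errors are summable and small enough for the induction to continue.

*The limit.* Let $\Psi_m=\Phi_0\circ\dots\circ\Phi_{m-1}$, so that $\|D\Psi_m\|\le2$. Discard from $A\times\mathbb T^d$ all the sets $\Psi_m((A^m\setminus\Sigma^m)\times\mathbb T^d)$. Their total measure is at most $(2\pi)^d\sum\tau_m^{1/4}\le\beta$.

A remaining point has the form $z=\Psi_m(I^m,\theta^m)$, with $I^m\in\Sigma^m$, for every $m$. The points $(I^m,\theta^m)$ converge, and the limit action satisfies $|I^\infty-I^m|\le2\tau_m^5$.

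The maps $\Psi_m(I^\infty,\cdot)$ converge uniformly on $\mathbb T_{s/2}$. Their limit is within $C\tau_0^3$ of $\theta\mapsto(I^\infty,\theta)$, so it is an analytic embedding. Its image contains $z$. At $(I^\infty,\theta)$, the transformed vector fields converge to a constant vector $(0,\omega^\infty)$. The image is therefore invariant and carries the linear flow with frequency $\omega^\infty$.

By (5.7) and the bound on $\omega^{m+1}-\omega^m$, we have $|k\cdot\omega^\infty|\ge\mu\tau_{m+1}/2$ for $0<|k|\le K_m^4$. Taking the least admissible $m$ for each $k$ gives a Diophantine condition. The assertion on translations is inherited from Lemma 5.1. ∎

## Appendix A. Integration and non-degeneracy of the quadrupolar problem

We prove Lemma 3.2. Let $W=\frac23\langle3\hat x_3^2-|\hat x|^2\rangle_\ell$. It is homogeneous of degree four in $(\Lambda,G,H)$, so we compute at $\Lambda=1$.

The mean squares of the components of $\hat x$ along the major and minor axes are $(1+4e^2)/2$ and $(1-e^2)/2$, and their product has mean zero. With $e^2=1-G^2$ and $\cos\iota=H/G$, this gives

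$$W=H^2-\tfrac53+u\,\big(2+5(G^{-2}-1)\sin^2g\big),\qquad u=G^2-H^2.$$

Put $j=G-H=(p^2+q^2)/2$. Then $u=j(2H+j)$ and $j\sin^2g=q^2/2$. So $W$ is analytic and even in $(p,q)$, with a non-degenerate minimum at the origin for $0<H<1$.

*Integration.* We need the convergence of the Birkhoff normalization in one degree of freedom. This is classical, and it also follows from Lemma 5.1, as follows.

A scaling of $p$ and $q$ depending on $(\Lambda,H)$, completed by shifts of $\ell$ and $\varpi$, gives

$$W=W_0+\omega_0J+O(|(p,q)|^4),\qquad\omega_0>0.$$

Fix a complex base set in which $|(p,q)|\le\varepsilon$. Use the width $\varepsilon$ in $(p,q)$ and constant widths in the other coordinates. Apply Lemma 5.1 repeatedly, with $\mathcal Z$ the even modes of the rotation of $(p,q)$. At each application halve the widths and double $K$, starting from a fixed large $K$.

There are no small divisors. The first $\eta$ is $O(\varepsilon^2)$, and the later ones are $O(\varepsilon^2)$ times a super-exponentially decreasing sequence. The changes of the frequency obey the same bounds. For small $\varepsilon$, the compositions therefore converge on the base set to the required transformation.

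*Non-degeneracy.* The new action $J$ is the area enclosed by a level curve of $W$, divided by $2\pi$. Thus $J=\langle j\rangle_g$ along that curve. Put

$$\lambda=5-3H^2,\qquad\Gamma=2\cos^2g+\lambda H^{-2}\sin^2g,\qquad\mathsf E=W+\lambda/3.$$

Along the curve,

$$u=\frac{\mathsf E}\Gamma+\frac{5\sin^2g}{H^4\Gamma^3}\,\mathsf E^2+O(\mathsf E^3),\qquad j=\frac u{2H}-\frac{u^2}{8H^3}+O(u^3).$$

The identity $\langle(x\cos^2g+y\sin^2g)^{-1}\rangle=(xy)^{-1/2}$ and its derivatives in $x,y$ give

$$\langle\Gamma^{-1}\rangle=\frac H{\sqrt{2\lambda}},\qquad\frac{\langle\Gamma^{-2}\rangle}{\langle\Gamma^{-1}\rangle}=\frac14+\frac{H^2}{2\lambda},\qquad\frac{\langle\Gamma^{-3}\sin^2g\rangle}{\langle\Gamma^{-1}\rangle}=\frac{H^2}{16\lambda}+\frac{3H^4}{8\lambda^2}.$$

Hence

$$J=\frac{\mathsf E}{\sqrt{8\lambda}}\Big(1+\frac{\lambda+30}{16\lambda^2}\,\mathsf E+O(\mathsf E^2)\Big),$$

and by inversion

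$$F=-\frac\lambda3+\sqrt{8\lambda}\,J-\frac{\lambda+30}{2\lambda}\,J^2+O(J^3).$$

At $J=0$ we thus have $F<0$, $F_J>0$ and

$$\det\partial^2_{(H,J)}F=-\frac{70+66H^2}\lambda<0.$$

The remaining determinant is $G_n^{-11}$ times

$$12F\det\partial^2_{(H,J)}F-9\big(F_H^2F_{JJ}-2F_HF_JF_{HJ}+F_J^2F_{HH}\big)=-\frac{2200-1740H^2-396H^4}\lambda .$$

The numerator is at least $64$ for $0\le H\le1$. ∎

## Appendix B. Two results from perturbation theory

*Proof of Lemma 5.1.* We perform $K$ steps. Each loses $3\sigma$ in the parameter $\varrho$ of $X(\varrho)$, where $\sigma=1/(3K)$. Here $C$ depends only on $d$.

Before step $j=0,\dots,K-1$, the Hamiltonian is $h+\bar f^j+f^j$ on $X(3-3j\sigma)$. The function $\bar f^j$ is invariant, $|\bar f^j|\le2E$ and $|f^j|\le4^{-j}E$. Initially $\bar f^0=0$ and $f^0=f$. Write

$$f^j=[f^j]_0+T+T',$$

where $T$ collects the modes with $0<|k|\le K^4$. Then $|T|\le CK^{4d}|f^j|$.

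An imaginary shift of size $1/(6K^2)$ in each circle of the torus moves the coordinates by at most $\sigma w$. After a loss $\sigma$, we therefore have

$$|[f^j]_k|\le e^{-|k|/(6K^2)}|f^j|,\qquad |T'|\le2^{-K-3}|f^j|.$$

Solve $\{h,\chi\}=-T$ mode by mode. Then $|\chi|\le CK^{4d}|f^j|/\mathfrak a$. After a second loss $\sigma$, Cauchy estimates bound the components of the vector field of $\chi$ by

$$\frac{C|\chi|}{\sigma\Delta}\,w\le4^{-j}\eta K^{-2}\,w.$$

After a third loss $\sigma$, its flow $\phi^t$ is defined for $|t|\le1$. The map $\phi^1$ gives the new Hamiltonian, with $\bar f^{j+1}=\bar f^j+[f^j]_0$ and

$$f^{j+1}=T'+\int_0^1\big\{\bar f^j+f^j-(1-t)T,\ \chi\big\}\circ\phi^t\,dt.$$

The bracket is at most $CK^{8d+2}E\,|f^j|/(\mathfrak a\Delta)\le\eta|f^j|/8$. Hence

$$|f^{j+1}|\le(2^{-K-3}+\eta/8)\,|f^j|\le|f^j|/4.$$

Summing over $j$ gives the estimates on $\bar f$, $f^*$ and the displacement. The inverse flows satisfy the same displacement bound, so they can be applied in turn to any point of $X$. Thus the image of $\Phi$ contains $X$. Every operation preserves reality, the condition that the modes lie in $\mathcal Z$, and the translation symmetries of $f$. ∎

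*Proof of Lemma 5.2.* On $A_{r/2}$ the second derivatives of $\psi$ are at most $CM/r$. Cover $A$ by at most $C(M/\varepsilon)^d$ cubes of side $\varepsilon=cr/M^2$, each meeting $A$. If $c$ is small, on each cube some partial derivative of $\psi$ has modulus at least $c'/M$. By Fubini's theorem, the set $\{|\psi|\le t\}$ has measure at most $CMt\varepsilon^{d-1}$ in that cube. Summing over the cubes gives the claim. ∎
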